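\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\calc{\mathcal C}
\newcommand\cale{\mathcal E}
\newcommand\calm{\mathcal M}
\newcommand\caln{\mathcal N}
\newcommand\calt{\mathcal T}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\iHom{\underline{\mathrm{Hom}}}
\newcommand\id{\mathrm{id}}
\newcommand\ev{\mathrm{ev}}
\newcommand\tr{\mathrm{tr}}
\newcommand\opp{^{\mathrm{opp}}}
\newcommand\rev{^{\mathrm{rev}}}
\newcommand\ra{^{\mathrm{r.a.}}}
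\newcommand\act{\triangleright}
\newcommand\bact{\blacktriangleright}
\newcommand\moD{\mathrm{mod}\text{-}}
\newcommand\Mr{\widehat{\mathcal M}^{\otimes}}
\newcommand\Ml{\widehat{\mathcal M}^{\odot}}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Algebraic Grothendieck-Verdier module categories,\\[5pt]
a converse to Ostrik's theorem\\[5pt] and Frobenius algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\noindent{\sc Abstract}\\[3pt]
Every finite module category over a finite tensor category is the category of modules
over an algebra. We ask when this theorem survives over a finite Grothendieck-Verdier
category $\calc$ with projective generator $P$. If $\calc$ has a fibre functor to
bimodules, it does so if and only if there is an object $a$ such that $a\otimes P$ has a
right dual, $P\otimes a$ has a left dual and $P\otimes a\otimes P$ is a generator. For
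bimodule categories the same criterion is necessary and sufficient without a fibre
functor. The criterion is strictly weaker than the existence of duals for $P$, to which
it reduces if $P\otimes P$ is projective or $\calc$ is braided. Its necessity rests on a
gluing construction that turns any right exact lax module functor which is not strong
into a non-algebraic module category. When $P$ has duals, we also determine which module
categories come from Grothendieck-Verdier Frobenius algebras.

\tableofcontents

\section{Introduction}

A module category over a monoidal category $\calc$ is most accessible when it can be
presented as the category $\moD A$ of right modules over an algebra $A$ in $\calc$. Such
module categories are called \emph{algebraic}. Morita theory starts from presentations of
this kind, and so does the description of boundary conditions in conformal field theory
by Frobenius algebras. Over a finite tensor category they always exist: by Ostrik's
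theorem \cite{Os,EO}, \cite[Thm.\,7.10.1]{EGNO}, every finite module category is algebraic.

Without rigidity the theorem can fail, even for a semisimple category with two simple
objects \cite[Ex.\,2.20]{DSS}. An important class of non-rigid categories are the
Grothendieck-Verdier categories, or GV-categories \cite{BD}. Their module categories were
studied by Fuchs, Schaumann, Schweigert and Wood \cite{FSSW}. In the finite case, these
authors call an object $m\in\calm$ admissible if $\iHom(m,-)$ is exact and a strong module
functor, and they prove that $\calm$ is algebraic if and only if it has an admissible
$\calc$-generator. They also construct a relative Serre functor $S$ on the admissible
objects, and they show that an isomorphism $m\cong Sm$ makes $\iHom(m,m)$ a Frobenius
algebra. These results leave open when admissible $\calc$-generators exist, and when $S$
has a fixed point among them. The present paper addresses both questions.

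Say that $\calc$ has the \emph{Ostrik property} if all its finite module categories are
algebraic. The widest sufficient condition we know of in the literature is that the
projective objects have left and right duals. It goes back to Brochier, Jordan and Snyder
\cite{BJS} and defines the finite pre-multitensor categories of D\'ecoppet and Stroi\'nski
\cite{DS}. For general $\calc$, Stroi\'nski and Zorman \cite{SZ} reconstruct module
categories from lax module monads in place of algebras. They also show, for comodules over
a bialgebra, that all lax module endofunctors in their setting are strong precisely when
duals exist on one side. That statement concerns functors. We are not aware of an earlier
result that derives the existence of duals from the algebraicity of module categories.

\medskip

We now describe our results. Let $P$ be a projective generator of $\calc$. We call an
object $a\in\calc$ \emph{biadmissible} if
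\begin{equation}\label{eq:biadm}
\begin{gathered}
a\otimes P \text{ has a right dual},\qquad P\otimes a \text{ has a left dual},\\
P\otimes a\otimes P \text{ is a generator.}
\end{gathered}
\end{equation}
Theorem \ref{thm:suff} shows that a biadmissible object provides every finite module
category with an explicit admissible $\calc$-generator. The choice $a=1$ gives back the
known case. In Example \ref{ex:E} we exhibit a GV-category that has a biadmissible object
although $P$ has no dual on either side.

Our main result is the converse. By Theorem \ref{thm:main}, \emph{a finite GV-category
with a fibre functor to bimodules has the Ostrik property if and only if it has a
biadmissible object}. A fibre functor exists for bimodules over an algebra, for modules over
a commutative algebra or a Hopf algebroid, and whenever $P\otimes P$ is projective. For
bimodule categories no such hypothesis is needed, and neither is a dualizing object: by
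Theorem \ref{thm:bimod}, all finite $\calc$-bimodule categories are algebraic if and only
if $\calc$ has a biadmissible object. In familiar situations the criterion becomes
rigidity. For instance, a finite semisimple monoidal category, or a finite GV-category
with exact tensor product, has the Ostrik property if and only if it is rigid
(Corollary \ref{cor:rigid}).

The converse depends on a supply of non-algebraic module categories, which we construct in
Section \ref{sec:glue}. Two module categories can be glued along any right exact lax
module functor $F$. Theorem \ref{thm:glue} asserts that the result can be algebraic only
if $F$ is strong. Hence the Ostrik property forces the strongness requirement in the
definition of admissibility to hold automatically.

In Section \ref{sec:Frob} we deduce that the relative Serre functor then has the largest
possible domain. We go on to treat GV-categories in which $P$ has duals. Theorem
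\ref{thm:Frob} shows that $\calm$ comes from a GV-Frobenius algebra if and only if its
projective objects are relatively injective, and it identifies a fixed point of $S$. For
finite tensor categories this is a theorem of Shimizu \cite{Sh}. Example \ref{ex:noFrob}
shows that a biadmissible object is not enough here.

One case is left unsettled. We do not know whether every finite GV-category has a fibre
functor, nor whether the `only if' part of Theorem \ref{thm:main} holds without one.

\section{Preliminaries}

We fix a field $\Bbbk$. Categories and functors are $\Bbbk$-linear, and associativity and
unit constraints are suppressed. A category is \emph{finite} if it is equivalent to the
category of finite-dimensional modules over a finite-dimensional algebra. A functor between
finite categories has a right adjoint if and only if it is right exact.

An object is a \emph{generator} if every object is a quotient of a finite direct sum of
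copies of it. An object $Q$ is a projective generator if and only if $\Hom(Q,-)$ is exact
and faithful. We will repeatedly use two elementary facts. Exact faithful functors reflect
exactness and isomorphisms. A natural transformation between right exact functors is
invertible as soon as it is invertible on a generator.

\begin{Definition}
A \emph{finite monoidal category} is a finite category $\calc$ with a monoidal structure
that is right exact in each variable. A \emph{finite module category} over $\calc$ is a
finite category with a left action $\act$ that is right exact in each variable. We say that
$\calc$ has the \emph{Ostrik property} if every finite module category over it is algebraic.
\end{Definition}

Right module categories are left module categories over $\calc\rev$, the category $\calc$
with reversed tensor product. Throughout, $P$ is a projective generator of $\calc$, chosen
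large enough that there is an epimorphism $\eps\colon P\to1$. Because of $\eps$, the
functors $P\otimes-$ and $-\otimes P$ are faithful and $P\otimes P$ is a generator.

A \emph{lax module functor} $F$ comes with natural morphisms
$\phi_{c,m}\colon c\act F(m)\to F(c\act m)$ that obey $\phi_{1,m}=\id$ and
\begin{equation}\label{eq:lax}
\phi_{d\otimes c,m}=\phi_{d,c\act m}\circ(d\act\phi_{c,m})\,.
\end{equation}
It is \emph{strong} if all $\phi_{c,m}$ are invertible. The right adjoint of a strong
module functor is canonically lax, compatibly with composition. In particular the right
adjoint $Y_m:=\iHom(m,-)$ of $-\act m$ is a lax module functor. Its constraint
\begin{equation}\label{eq:gamma}
\gamma_{c,n}\colon\ c\otimes Y_m(n)\longrightarrow Y_m(c\act n)
\end{equation}
is adjoint to $c\act\ev$, where $\ev\colon Y_m(n)\act m\to n$ is the counit. The object
$A_m:=Y_m(m)$ is an algebra, with product $\mu=Y_m(\ev)\circ\gamma_{A_m,m}$.

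Following \cite{FSSW}, we call $m$ \emph{admissible} if $Y_m$ is exact and strong, and we
write $\Mr$ for the full subcategory of admissible objects. The object $m$ is a
\emph{$\calc$-generator} if $Y_m$ is faithful. We have
$\Hom(P,Y_m(-))\cong\Hom(P\act m,-)$. So $Y_m$ is exact if and only if $P\act m$ is
projective, and it is exact and faithful if and only if $P\act m$ is a projective generator.

\begin{Proposition}\label{prop:recon}
\cite[Prop.\,4.25 \& Thm.\,4.30]{FSSW}\\
Let $\calm$ be a finite module category over a finite monoidal category $\calc$. The functor
$Y_m\colon\calm\to\moD A_m$ is an equivalence of module categories if and only if $m$ is an
admissible $\calc$-generator. The category $\calm$ is algebraic if and only if it has such an
object.
\end{Proposition}

In \cite{FSSW} this is stated for GV-categories, but the duality plays no role. An exact
faithful $Y_m$ is monadic by Beck's theorem, and if $Y_m$ is strong the monad is
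$-\otimes A_m$. Conversely, for $m=A\in\moD A$ the functor $Y_m$ is the forgetful functor,
and $A_m\cong A$.

A \emph{right dual} $b^\vee$ comes with morphisms $b^\vee\otimes b\to1$ and
$1\to b\otimes b^\vee$, and a \emph{left dual} ${}^\vee b$ with morphisms
$b\otimes{}^\vee b\to1$ and $1\to{}^\vee b\otimes b$. When they exist, $b^\vee\act-$ is left
adjoint and ${}^\vee b\act-$ is right adjoint to $b\act-$. The next statements are standard,
compare \cite[Lemma\,2.10]{DSS} and \cite[Prop.\,5.9]{FSSW}.

\begin{Lemma}\label{lem:duals}
\begin{enumerate}
\item If $c$ has a right dual, then the constraints $\phi_{c,m}$ of any lax module functor
are invertible.
\item An object $b\in\calc$ has a right dual if and only if the functor
$Y_b\colon\calc\to\calc$ of the regular module category is strong.
\end{enumerate}
\end{Lemma}

A \emph{finite GV-category} is a finite monoidal category with an object $K$ and an
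anti-equivalence $G$ such that, naturally in $x$ and $y$,
\begin{equation}\label{eq:GV}
\Hom(x\otimes y,K)\cong\Hom(x,Gy)\cong\Hom(y,G^{-1}x)\,.
\end{equation}
Its finite module categories are the finite GV-module categories of \cite{FSSW}. There is
a second tensor product $x\odot y:=G^{-1}(Gy\otimes Gx)$. It acts on every finite module
category $\calm$, with $c\bact-$ the right adjoint of $Gc\act-$ \cite[Prop.\,3.5]{FSSW}.
Thus $\calm\opp$ is a finite module category over $(\calc\opp,\odot)$, and $G$ identifies
this monoidal category with $\calc\rev$.

In this way $\calm\opp$ is a right $\calc$-module category, on which $c$ acts by the right
adjoint of $c\act-$ \cite[Prop.\,3.7]{FSSW}. Its internal Hom from $m$ to $n$ is
$\iHom(n,m)$. Every finite right module category is of this form, as one sees by passing to
the right adjoints of its action functors. The objects that are admissible in $\calm\opp$
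are the $\odot$-admissible objects of \cite[Def.\,4.23]{FSSW}. They form a full subcategory
$\Ml$ of $\calm$.

\begin{Proposition}\label{prop:Serre}
\cite[Lemma\,5.4, Cor.\,5.5 \& Thm.\,5.7]{FSSW}\\
The assignment $Sm:=Y_m\ra(K)$ is an equivalence $S\colon\Mr\to\Ml$, and there are natural
isomorphisms $\iHom(n,Sm)\cong G(\iHom(m,n))$ for $m\in\Mr$ and $n\in\calm$.
\end{Proposition}

We record two consequences of GV-duality.

\begin{Lemma}\label{lem:rev}
If a finite GV-category $\calc$ has the Ostrik property, then so does $\calc\rev$.
\end{Lemma}

\begin{proof}
Write a given finite right module category as $\calm\opp$, and let $m$ be an admissible
$\calc$-generator of $\calm$. Then $Sm$ is admissible in $\calm\opp$, and
$\iHom(-,Sm)\cong G\circ Y_m$ is faithful. So $\calm\opp$ is algebraic by Proposition
\ref{prop:recon}.
\end{proof}

\begin{Lemma}\label{lem:flat}
Let $a$ be an object of a finite GV-category. Then $P\otimes a\otimes P$ is a projective
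generator if and only if the functor $-\otimes P\otimes a$ is exact and faithful.
\end{Lemma}

\begin{proof}
By \eqref{eq:GV} we have
$\Hom(P\otimes a\otimes P,G^{-1}x)\cong\Hom(x\otimes P\otimes a,GP)$, naturally in $x$.
The claim follows because $G^{-1}$ is an anti-equivalence and $GP$ is an injective
cogenerator.
\end{proof}

\section{Gluing of module categories}\label{sec:glue}

In this section $\calc$ is any finite monoidal category, and $F\colon\calm\to\caln$ is a
right exact lax module functor between finite module categories, with constraint $\phi$.

\subsection{The glued module category}

\begin{Definition}
The objects of the category $\calt_F$ are triples $t=(m,n,f)$ with $m\in\calm$, $n\in\caln$
and $f\colon F(m)\to n$. A morphism to $(m',n',f')$ is a pair of morphisms
$\alpha\colon m\to m'$ and $\beta\colon n\to n'$ with $\beta\circ f=f'\circ F(\alpha)$. For
$c\in\calc$ we set $c\act t:=(c\act m,n_c,f_c)$, where
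\begin{equation}\label{eq:pushout}
\begin{tikzcd}[column sep=3.5em]
c\act F(m)\ar{r}{c\act f}\ar{d}[swap]{\phi_{c,m}} & c\act n\ar{d}{\chi_{c,t}}\\
F(c\act m)\ar{r}{f_c} & n_c
\end{tikzcd}
\end{equation}
is a pushout.
\end{Definition}

This action is an instance of the one that Stroi\'nski and Zorman \cite{SZ} define on the
modules over a lax module monad. We verify what we need directly. Consider the functors
\begin{equation}
p(m,n,f):=m\,,\quad r(m,n,f):=n\,,\quad i(n):=(0,n,0)\,,\quad j(m):=(m,F(m),\id)\,.
\end{equation}
The functor $j$ is left adjoint to $p$, with counit $\iota_t=(\id,f)$. The functor $i$ is
left adjoint to $r$, with counit $\kappa_t=(0,\id)$.

\begin{Lemma}\label{lem:T}
$\calt_F$ is a finite module category. The functors $p$, $r$ and $i$ are exact. The functors
$p$, $i$ and $j$ are strong module functors, while $r$ is a lax module functor with
constraint $\chi$. We have $r\circ j=F$ as lax module functors, and $\iota$ and $\kappa$ are
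module natural transformations.
\end{Lemma}

\begin{proof}
By the Eilenberg-Watts theorem, $F$ is given by tensoring with a bimodule. Then $\calt_F$ is
the category of modules over the associated triangular matrix algebra. So it is finite, and
kernels and cokernels are computed componentwise. The action is right exact in each
variable, because pushouts commute with cokernels.

Apply $d\act-$ to \eqref{eq:pushout}. The result is again a pushout. Paste it onto the
pushout that defines $(n_c)_d$. By \eqref{eq:lax} the left edge of the composite square is
$\phi_{d\otimes c,m}$. We thus obtain a natural isomorphism
$(d\otimes c)\act t\cong d\act(c\act t)$ whose first component is the associator of
$\calm$, and under which
$\chi_{d\otimes c,t}=\chi_{d,c\act t}\circ(d\act\chi_{c,t})$. Also $1\act t\cong t$, since
$\phi_{1,m}=\id$.

A morphism $(\alpha,\beta)$ out of $c\act t$ is determined by $\alpha$ and
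$\beta\circ\chi_{c,t}$. Hence the pentagon and triangle identities for $\calt_F$ follow from
those for $\calm$ and $\caln$, and $\chi$ is a lax module constraint. Finally, for $t=i(n)$
the pushout is $c\act n$ with $\chi_{c,t}=\id$, and for $t=j(m)$ it is $F(c\act m)$ with
$\chi_{c,t}=\phi_{c,m}$. This gives the remaining statements.
\end{proof}

\subsection{Algebraicity of the glued category}

A retract of a strong module functor is strong. We need a version of this fact in which the
retraction exists only after tensoring with the cover $\eps\colon P\to1$. The argument is
modelled on the classical proof that a surjective pairing in a Morita context is injective.
If $E$ is a lax module functor with values in $\calc$, then so is $E(-)\otimes P$, and
$E\otimes\eps$ is a module natural transformation.

\begin{Lemma}\label{lem:local}
Let $E,H\colon\calt\to\calc$ be lax module functors, with $H$ strong. Suppose that there are
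module natural transformations $s\colon E(-)\otimes P\to H$ and $\rho\colon H\to E$ with
$\rho\circ s=E\otimes\eps$. Then $E$ is strong.
\end{Lemma}

\begin{proof}
Denote the constraints by $\gamma^E$ and $\gamma^H$. Each $\rho_t$ is an epimorphism, because
$E(t)\otimes\eps$ is one. The equality
$\gamma^E_{c,t}\circ(c\otimes\rho_t)=\rho_{c\act t}\circ\gamma^H_{c,t}$ then shows that
$\gamma^E_{c,t}$ is an epimorphism.

Let $z\colon d\to c\otimes E(t)$ be the kernel of $\gamma^E_{c,t}$. We have
\begin{equation}
\gamma^H_{c,t}\circ(c\otimes s_t)\circ(z\otimes P)
=s_{c\act t}\circ\big((\gamma^E_{c,t}\circ z)\otimes P\big)=0\,,
\end{equation}
and hence $(c\otimes s_t)\circ(z\otimes P)=0$. Composing with $c\otimes\rho_t$ gives
\begin{equation}
0=(c\otimes E(t)\otimes\eps)\circ(z\otimes P)=z\circ(d\otimes\eps)\,.
\end{equation}
Since $d\otimes\eps$ is an epimorphism, $z=0$.
\end{proof}

\begin{Theorem}\label{thm:glue}
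If $\calt_F$ is algebraic, then $F$ is strong. Conversely, if $F$ is strong and $\calm$ and
$\caln$ are algebraic, then $\calt_F$ is algebraic.
\end{Theorem}

\begin{proof}
Let $u=(m_0,n_0,f_0)$ be an admissible $\calc$-generator of $\calt_F$, and write $Y:=Y_u$.
We will apply Lemma \ref{lem:local} to the lax module functor $E:=Y\circ i\circ r$.
\begin{enumerate}
\item
The object $P\act u$ is projective, and $(\id,0)\colon j(m_0)\to(m_0,0,0)$ is an epimorphism.
So the morphism $(\eps\act m_0,0)\colon P\act u\to(m_0,0,0)$ lifts to a morphism
$\sigma\colon P\act u\to j(m_0)$ with $p(\sigma)=\eps\act m_0$. Put
\begin{equation}
\theta:=\eps\act u-\iota_u\circ\sigma\ \colon\ P\act u\longrightarrow u\,.
\end{equation}
Then $p(\theta)=0$.

\item
For $t\in\calt_F$ let $\theta^*_t\colon Y(t)\otimes P\to Y(t)$ be adjoint to
\begin{equation}\label{eq:thetastar}
Y(t)\act(P\act u)\xrightarrow{\ Y(t)\act\theta\ }Y(t)\act u\xrightarrow{\ \ev\ }t\,.
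\end{equation}
This is natural in $t$. It is a module natural transformation, because
$\gamma_{c,t}\circ(c\otimes\theta^*_t)$ and $\theta^*_{c\act t}\circ(\gamma_{c,t}\otimes P)$
are both adjoint to the image of \eqref{eq:thetastar} under $c\act-$.

\item
We compute $\theta^*_t$ in two cases. If $t=(m,0,0)$, then a morphism to $t$ is determined by
its image under $p$. Since $p$ is strong and $p(\theta)=0$, we get $\theta^*_t=0$.

If $t=i(n)$, then $\ev\circ(Y(t)\act\iota_u)$ is a morphism from
$Y(t)\act j(m_0)\cong j(Y(t)\act m_0)$ to $i(n)$. It vanishes, since $j$ is left adjoint to
$p$ and $p\circ i=0$. Only the first term of $\theta$ contributes, so
$\theta^*_t=Y(t)\otimes\eps$.

\item
For arbitrary $t=(m,n,f)$, apply $Y$ to the exact sequence
\begin{equation}
0\longrightarrow i(r(t))\xrightarrow{\ \kappa_t\ }t\longrightarrow(m,0,0)\longrightarrow0\,.
\end{equation}
By naturality and the first case of step 3, we have $\theta^*_t=Y(\kappa_t)\circ\rho_t$ for a
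unique morphism $\rho_t\colon Y(t)\otimes P\to E(t)$. As $Y(\kappa)$ is a module natural
transformation with monic components, $\rho$ is a module natural transformation too. By
naturality and the second case of step 3,
\begin{equation}
Y(\kappa_t)\circ\rho_t\circ(Y(\kappa_t)\otimes P)
=Y(\kappa_t)\circ\theta^*_{i(r(t))}=Y(\kappa_t)\circ(E(t)\otimes\eps)\,.
\end{equation}
Cancelling $Y(\kappa_t)$, we see that Lemma \ref{lem:local} applies with the strong functor
$H:=Y(-)\otimes P$ and $s:=Y(\kappa)\otimes P$. Thus $E$ is strong.

\item
The functor $Y\circ i$ is strong, exact and faithful, so it reflects isomorphisms. Since
$E=(Y\circ i)\circ r$ is strong, $r$ is strong. Hence so is $F=r\circ j$.
\end{enumerate}
For the converse, let $m_0$ and $n_0$ be admissible $\calc$-generators of $\calm$ and
$\caln$. If $\phi$ is invertible, then so is its pushout $\chi$, and $r$ is strong. The lax
module functor
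$Y_{j(m_0)\oplus i(n_0)}\cong(Y_{m_0}\circ p)\oplus(Y_{n_0}\circ r)$ is then exact, faithful
and strong.
\end{proof}

\section{The Ostrik property}

\subsection{Biadmissible objects}

\begin{Definition}
An object $a$ of a finite monoidal category is \emph{biadmissible} if it satisfies
\eqref{eq:biadm}.
\end{Definition}

The notion is the same for $\calc$ and $\calc\rev$. The unit is biadmissible if and only if
$P$ has a left and a right dual. For biadmissible $a$ the generator $P\otimes a\otimes P$ is
projective, since $\Hom(P\otimes a\otimes P,-)\cong\Hom(P,-\otimes(a\otimes P)^\vee)$ is
right exact. For $a=1$, the first part of the next theorem is due to \cite{BJS}, see also
\cite[Sect.\,2.3]{DS}.

\begin{Theorem}\label{thm:suff}
Let $a$ be a biadmissible object of a finite monoidal category $\calc$.
\begin{enumerate}
\item Every right exact lax module functor between finite module categories is strong.
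\item If $Q$ is a projective generator of a finite module category $\calm$, then $a\act Q$
is an admissible $\calc$-generator. In particular, $\calc$ has the Ostrik property.
\end{enumerate}
\end{Theorem}

\begin{proof}
1.\ Let $\phi$ be the constraint of such a functor. For fixed $m$, the morphisms
$\phi_{a\otimes d,m}$ form a natural transformation between right exact functors of $d$. By
Lemma \ref{lem:duals} it is invertible for $d=P$, and hence for all $d$. In the equality
\begin{equation}
\phi_{a\otimes P\otimes c,m}=\phi_{a\otimes P,c\act m}\circ\big((a\otimes P)\act\phi_{c,m}\big)
\end{equation}
the first two morphisms are therefore invertible, and so the third one is as well. It follows
that $d\act\phi_{c,m}$ is invertible for the generator $d=P\otimes a\otimes P$. By right
exactness in $d$ it is then invertible for $d=1$.

2.\ The object $(P\otimes a)\act Q$ is projective, because
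\begin{equation}
\Hom((P\otimes a)\act Q,-)\cong\Hom(Q,{}^\vee(P\otimes a)\act-)
\end{equation}
is right exact. Since $1$ is a quotient of a sum of copies of $P\otimes a\otimes P$, the
object $Q$ is a quotient of a sum of copies of $(P\otimes a)\act(P\act Q)$. In turn,
$P\act Q$ is a quotient of a sum of copies of $Q$. Thus $(P\otimes a)\act Q$ is a projective
generator, i.e.\ $Y_{a\act Q}$ is exact and faithful. It is strong by part 1.
\end{proof}

A finite $\calc$-bimodule category is the same as a finite module category over the finite
monoidal category $\cale:=\calc\boxtimes\calc\rev$. We call it algebraic if it is algebraic
over $\cale$. It is known that $P$ has duals if and only if the particular object $1$ of the
regular bimodule category is admissible \cite[Def.-Prop.\,1.3]{BJS}. Allowing other objects
leads to

\begin{Theorem}\label{thm:bimod}
For a finite monoidal category $\calc$ the following statements are equivalent:
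\begin{enumerate}
\item $\calc$ has a biadmissible object.
\item Every finite $\calc$-bimodule category is algebraic.
\item The regular bimodule category $\calc$ is algebraic.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $a$ be biadmissible. The object $P\boxtimes P$ is a projective generator of $\cale$, and
we have
\begin{equation}
\begin{aligned}
(a\boxtimes a)\otimes(P\boxtimes P)&=(a\otimes P)\boxtimes(P\otimes a)\,,\\
(P\boxtimes P)\otimes(a\boxtimes a)&=(P\otimes a)\boxtimes(a\otimes P)\,.
\end{aligned}
\end{equation}
Left duals in $\calc$ are right duals in $\calc\rev$, and vice versa. So the first of these
objects has a right dual in $\cale$, and the second has a left dual. Moreover,
$(P\otimes a\otimes P)\boxtimes(P\otimes a\otimes P)$ is a generator. Thus $a\boxtimes a$ is
biadmissible, and statement 2 follows from Theorem \ref{thm:suff}. Statement 3 is a special
case of statement 2.

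Assume statement 3. Let $a\in\calc$ be an admissible $\cale$-generator, with internal Hom
$Y^\cale_a\colon\calc\to\cale$. Then $(P\boxtimes P)\act a=P\otimes a\otimes P$ is a
projective generator. Consider the strong left $\calc$-module functor
$L\colon\calc\to\cale$ with $L(x)=x\boxtimes P$. Its right adjoint
$L\ra=\id\boxtimes\Hom(P,-)$ is right exact. The constraint of $L\ra$ at $c\in\calc$ and an
object $x\boxtimes y$ is the identity of $(c\otimes x)\otimes_\Bbbk\Hom(P,y)$, so $L\ra$ is
strong.

Now $L(x)\act a=x\otimes a\otimes P$. Hence $Y_{a\otimes P}\cong L\ra\circ Y^\cale_a$ as lax
$\calc$-module functors, and this composite is strong. By Lemma \ref{lem:duals},
$a\otimes P$ has a right dual. Exchanging the two factors of $\cale$ shows that $P\otimes a$
has a left dual.
\end{proof}

\subsection{A converse to Ostrik's theorem}

For one-sided module categories the regular module gives no information, as it is always
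algebraic. We use the glued categories instead.

\begin{Proposition}\label{prop:nec}
Let $\calc$ be a finite monoidal category with the Ostrik property.
\begin{enumerate}
\item An object $m$ of a finite module category is admissible if and only if $Y_m$ is exact.
In particular, $b\in\calc$ has a right dual if and only if $Y_b$ is exact.
\item If $\calc$ is a GV-category, then every object $a$ for which $P\otimes a\otimes P$ is a
projective generator is biadmissible.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $F=Y_m$ is exact, then $\calt_F$ is defined, and it is algebraic by assumption. So $Y_m$ is
strong by Theorem \ref{thm:glue}. Together with Lemma \ref{lem:duals} this gives part 1.

In part 2 the functor $Y_{a\otimes P}$ is exact, so $a\otimes P$ has a right dual. By Lemma
\ref{lem:rev} the same argument applies to $\calc\rev$, and it shows that $P\otimes a$ has a
left dual.
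\end{proof}

It remains to find an object $a$ as in part 2.

\begin{Definition}
A \emph{fibre functor} on $\calc$ is an exact faithful strong monoidal functor
$\omega\colon\calc\to R\text{-bimod}$ to the finite-dimensional bimodules over some
finite-dimensional algebra $R$.
\end{Definition}

\begin{Example}
The category $R$-bimod has a fibre functor, and so does the category of modules over a
commutative algebra $R$. For the modules over a finite-dimensional Hopf algebroid with base
$R$, the forgetful functor is one. If $\calc$ is a finite GV-category in which $P\otimes P$
is projective, then $-\otimes P$ is exact and faithful by Lemma \ref{lem:flat}. In this case
the regular action gives a fibre functor $c\mapsto\Hom(P,c\otimes P)$. This covers all finite
GV-categories with exact tensor product, and all those in which $P$ has a dual.
\end{Example}

\begin{Theorem}\label{thm:main}
For a finite GV-category $\calc$ with a fibre functor the following statements are equivalent:
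\begin{enumerate}
\item Every finite GV-module category over $\calc$ is algebraic.
\item $\calc$ has a biadmissible object.
\item Every finite $\calc$-bimodule category is algebraic.
\end{enumerate}
If they hold, then for an object $m$ of a finite GV-module category $\calm$ the functor
$\iHom(m,-)\colon\calm\to\moD A_m$ is an equivalence of module categories if and only if
$P\act m$ is a projective generator.
\end{Theorem}

\begin{proof}
By Theorem \ref{thm:bimod}, statements 2 and 3 are equivalent. By Theorem \ref{thm:suff} they
imply statement 1.

Assume statement 1. The category $R$-mod is a finite module category, with
$c\act n:=\omega(c)\otimes_Rn$. So it is equivalent to $\moD A$ for some algebra $A$ in
$\calc$. Let $Q\in R$-mod correspond to the projective generator $P\otimes A$ of $\moD A$.
Then $Q$ is a projective generator of $R$-mod, and hence $-\act Q=\omega(-)\otimes_RQ$ is exact
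and faithful. The forgetful functor $\moD A\to\calc$ is exact and faithful as well.
Consequently so is the endofunctor $-\otimes P\otimes A$ of $\calc$. By Lemma \ref{lem:flat},
$P\otimes A\otimes P$ is a projective generator, and by Proposition \ref{prop:nec} the object
$A$ is biadmissible.

The last assertion follows from Propositions \ref{prop:recon} and \ref{prop:nec}.
\end{proof}

\begin{Remark}
The proof tests only three module categories. These are $R$-mod, the gluing of two copies of
$\calc$ along $Y_{A\otimes P}$, and the opposite of the analogous gluing for $\calc\rev$. If
these three are algebraic, then all finite module categories are.
\end{Remark}

\begin{Cor}\label{cor:P}
Let $\calc$ be a finite GV-category. Assume that $P\otimes P$ is projective, or that $\calc$
is braided and has a fibre functor. Then $\calc$ has the Ostrik property if and only if $P$
has a left and a right dual.
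\end{Cor}

\begin{proof}
If the duals exist, then $1$ is biadmissible and Theorem \ref{thm:suff} applies. Conversely,
assume the Ostrik property. By Proposition \ref{prop:nec} with $a=1$, it is enough to know
that $P\otimes P$ is projective.

In the braided case, Theorem \ref{thm:main} and Lemma \ref{lem:flat} give an object $a$ for
which $-\otimes P\otimes a$ is exact and faithful. This functor is isomorphic to
$-\otimes a\otimes P$. So $-\otimes a$ is faithful, and hence reflects monomorphisms. It
follows that $-\otimes P$ preserves monomorphisms, so that it is exact. By Lemma
\ref{lem:flat}, $P\otimes P$ is projective.
\end{proof}

\begin{Cor}\label{cor:rigid}
Let $\calc$ be a finite GV-category with exact tensor product, or any finite semisimple
monoidal category. Then $\calc$ has the Ostrik property if and only if it is rigid.
\end{Cor}

\begin{proof}
Rigidity suffices by Theorem \ref{thm:suff}. Assume the Ostrik property. In the first case
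the internal Homs of $\calc$ and $\calc\rev$ are $-\odot Gb$ and $G^{-1}b\odot-$, which are
exact. So every object has both duals, by Proposition \ref{prop:nec} and Lemma \ref{lem:rev}.

In the second case every $Y_b$ is exact, so all right duals exist. The contravariant functor
$b\mapsto b^\vee$ is fully faithful. It therefore maps the finite set of isomorphism classes
of simple objects injectively, and hence bijectively, to itself. Thus every object is a right
dual, i.e.\ has a left dual.
\end{proof}

In general the Ostrik property does not force $P$ to have duals:

\begin{Example}\label{ex:E}
Let $Z:=\Bbbk[t]/(t^2)$ and $E:=\Bbbk[t,y]/(t,y)^2$. Let $\calc$ be the category of
finite-dimensional $E$-bimodules on which the left and right actions of $t$ agree. It is a
full monoidal subcategory of $E$-bimod that is closed under the linear dual. So it is a
GV-category with $K=E^*$ (compare \cite[Ex.\,2.5]{FSSW}), and the inclusion is a fibre
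functor. An object has a right (left) dual if and only if it is projective as a right (left)
$E$-module.

The category $\calc$ is finite, with projective generator $P=E\otimes_ZE$. As $Z$-modules,
$E\cong Z\oplus\Bbbk$, so $P$ has dimension $5$. Since $E$ is local of dimension $3$, the
object $P$ has neither a left nor a right dual.

Now take $a:=E/(y)\cong Z$. Then $a\otimes_EP\cong Z\otimes_ZE$ is free as a right module,
$P\otimes_Ea\cong E\otimes_ZZ$ is free as a left module, and
$P\otimes_Ea\otimes_EP\cong P$. Hence $a$ is biadmissible, and all finite module and bimodule
categories over $\calc$ are algebraic.
\end{Example}

\section{Relative Serre functors and Frobenius algebras}\label{sec:Frob}

Throughout this section $\calc$ is a finite GV-category and $\calm$ is a finite module
category over it.

\subsection{The domain of the relative Serre functor}

Under the Ostrik property, the relative Serre functor is defined on every object for which
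its defining isomorphism can exist at all.

\begin{Proposition}\label{prop:domain}
Let $\calc$ have the Ostrik property. Then $\Mr$ consists of the objects $m$ for which
$\iHom(m,-)$ is exact, and $\Ml$ of those for which $\iHom(-,m)$ is exact. Moreover, $m\in\Mr$
if and only if for some $m'\in\calm$ there is an isomorphism
$\iHom(-,m')\cong G(\iHom(m,-))$ of plain functors.
\end{Proposition}

\begin{proof}
The first statement is Proposition \ref{prop:nec}, applied to $\calm$ and, by Lemma
\ref{lem:rev}, to $\calm\opp$. For $m\in\Mr$ we can take $m'=Sm$. Conversely, $\iHom(-,m')$
sends cokernels to kernels. So the given isomorphism shows that the left exact functor $Y_m$
is right exact as well.
\end{proof}

\subsection{Module categories of Frobenius algebras}

A \emph{Frobenius form} on an algebra $(A,\mu)$ is a morphism $\lambda\colon A\to K$ such that
the morphism $A\to GA$ that corresponds to $\lambda\circ\mu$ under \eqref{eq:GV} is invertible.
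Frobenius forms on $A$ correspond to GV-Frobenius algebra structures on $A$
\cite[Thm.\,4.14]{FSSW}. For $m\in\Mr$ let $\tr_m\colon Y_m(Sm)\to K$ be the counit of the
adjunction between $Y_m$ and $Y_m\ra$. The next lemma sharpens
\cite[Thm.\,5.20 \& Prop.\,5.23]{FSSW} in the case of $\calc$-generators. For the rigid case
see \cite{Sh}.

\begin{Lemma}\label{lem:forms}
Let $m$ be an admissible $\calc$-generator. Then $q\mapsto\lambda_q:=\tr_m\circ Y_m(q)$ is a
bijection from the isomorphisms $q\colon m\to Sm$ to the Frobenius forms on $A_m$. Hence
$\calm$ is the category of modules over a GV-Frobenius algebra if and only if it has an
admissible $\calc$-generator $m$ with $Sm\cong m$.
\end{Lemma}

\begin{proof}
By adjunction, $q\mapsto\lambda_q$ is a bijection $\Hom(m,Sm)\to\Hom(A_m,K)$. For $c\in\calc$
consider the composite
\begin{equation}
\begin{aligned}
\Hom(c,A_m)\xrightarrow{\ Y_m(q)_*\ }\Hom(c,Y_m(Sm))&\cong\Hom(c\act m,Sm)\\
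&\cong\Hom(Y_m(c\act m),K)\cong\Hom(c\otimes A_m,K)\,,
\end{aligned}
\end{equation}
where the last isomorphism is precomposition with $\gamma_{c,m}$. It sends $f$ to
\begin{equation}
\lambda_q\circ Y_m(\ev)\circ Y_m(f\act m)\circ\gamma_{c,m}=\lambda_q\circ\mu\circ(f\otimes A_m)\,.
\end{equation}
By the Yoneda lemma, $\lambda_q$ is therefore a Frobenius form if and only if $Y_m(q)$ is
invertible. As $Y_m$ is exact and faithful, this is the case if and only if $q$ is invertible.
The last statement now follows from Proposition \ref{prop:recon}.
\end{proof}

We can now decide when such a fixed point exists.

\begin{Theorem}\label{thm:Frob}
Assume that $P$ has a left and a right dual. Let $Q=Q_1\oplus\dots\oplus Q_l$, where the $Q_k$
represent the isomorphism classes of indecomposable projective objects of $\calm$. Then $Q$ is
an admissible $\calc$-generator, and the following statements are equivalent:
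\begin{enumerate}
\item $\calm\simeq\moD A$ for a GV-Frobenius algebra $A$.
\item $\Mr=\Ml$.
\item The functor $\iHom(-,Q)$ is exact.
\item $SQ\cong Q$.
\end{enumerate}
If they hold, then one can take $A=\iHom(Q,Q)$.
\end{Theorem}

\begin{proof}
The unit is biadmissible for $\calc$ and for $\calc\rev$. By Theorem \ref{thm:suff}, $Q$ is an
admissible $\calc$-generator, and $\Ml$ contains an injective cogenerator $I$ of $\calm$. By
Proposition \ref{prop:domain}, both $\Mr$ and $\Ml$ are described by exactness. In particular
they are closed under direct sums and summands, and $\Mr$ contains all projective objects.

$1\Rightarrow2$: By Lemma \ref{lem:forms} there is an object $m$ such that $\iHom(m,-)$ and
$\iHom(-,m)\cong G\circ Y_m$ are both exact and faithful. Since $P$ has a right dual, the
faithful functor $P\otimes-$ is exact, and Lemma \ref{lem:duals} gives
$\iHom(-,P\act x)\cong P\otimes\iHom(-,x)$ for every $x\in\calm$. Hence
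\begin{equation}\label{eq:descent}
x\in\Ml\quad\Longleftrightarrow\quad P\act x\in\Ml\,.
\end{equation}
For $x=m$ this shows that $\Ml$ contains the projective generator $P\act m$, and thus all
projective objects. For any $x\in\Mr$ the object $P\act x$ is projective, so $x\in\Ml$ by
\eqref{eq:descent}. The property of $m$ that we used is unchanged on passing to $\calm\opp$.
The same argument for $\calm\opp$ and $\calc\rev$ therefore gives the reverse inclusion.

$2\Rightarrow3$: This holds because $Q\in\Mr$.

$3\Rightarrow4$: Each $Q_k$ lies in $\Ml$, so $Q_k\cong Sx_k$ for some $x_k\in\Mr$. Choose an
epimorphism $\pi\colon Q'\to x_k$ in $\calm$ with $Q'$ projective. It is also an epimorphism
in the category $\Mr$, so $S\pi$ is an epimorphism in the category $\Ml$. In particular
$\Hom(S\pi,I)$ is injective, which means that $S\pi$ is an epimorphism in $\calm$.

As $Q_k$ is projective, $S\pi$ splits. Since $S$ is fully faithful, $\pi$ splits as well, so
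$x_k$ is projective. Again by full faithfulness, $x_1,\dots,x_l$ are indecomposable and
pairwise non-isomorphic. Hence $x_1\oplus\dots\oplus x_l\cong Q$, and $SQ\cong Q$.

$4\Rightarrow1$: This, as well as the last assertion, is Lemma \ref{lem:forms} for $m=Q$.
\end{proof}

The hypothesis on $P$ cannot be weakened to the existence of a biadmissible object:

\begin{Example}\label{ex:noFrob}
Let $\Bbbk$ have characteristic zero, let $\calc$ be as in Example \ref{ex:E}, and take
$\calm=E$-mod. Then $\iHom(m,n)=\Hom_Z(m,n)$. The algebra $Z$ is self-injective, and every
$Z$-module is an $E$-module via $E\to E/(y)$. So Proposition \ref{prop:domain} shows that, for
any choice of dualizing object, both $\Mr$ and $\Ml$ consist of the $E$-modules that are free
over $Z$. For such a module $m$ we have $\Hom_Z(m,n)\cong n\otimes_Zm^*$, and hence
\begin{equation}
\Hom_\calc(\Hom_Z(m,n),E^*)\cong(m^*\otimes_En)^*\cong\Hom_E(n,m)\,.
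\end{equation}
Thus $Sm\cong m$ for the dualizing object $E^*$.

Let $g\in\calc$ be the invertible bimodule obtained from $E$ by twisting the left action with
the automorphism $t\mapsto t$, $y\mapsto y+t$. Then $K':=g\otimes E^*$ is also a dualizing
object \cite[Prop.\,2.2]{FSSW}. From
$\Hom(Y_m(n),K')\cong\Hom(Y_m(g^{-1}\act n),E^*)$ we see that its relative Serre functor is
$S'm\cong g\act m$.

If $m$ is free over $Z$, then $t$ induces an isomorphism $m/tm\to tm$. Since $ty=0$, the
element $y$ also induces a map $m/tm\to tm$. Let $N_m:=t^{-1}\circ y$, an endomorphism of
$m/tm$. Its trace is an isomorphism invariant of $m$, and $N_{g\act m}=N_m+\id$. So $S'$ has no
non-zero fixed point. By Lemma \ref{lem:forms}, $\calm$ is not the category of modules over
any GV-Frobenius algebra in $(\calc,K')$, even though it is algebraic and satisfies $\Mr=\Ml$.
\end{Example}

\end{document}
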